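\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Ical}{{\mathcal I}}
\newcommand{\Reff}{R_{\rm eff}}
\newcommand{\Rw}{R^{\rm w}}
\newcommand{\Vw}{V^{\rm w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}

\title{Necessary and sufficient volume conditions for strongly recurrent random walk on random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kumagai and Misumi derived heat kernel estimates on a random graph from bounds on volume and effective resistance, including a lower bound on the resistance from the root to the outside of a ball. We show that on a reversible random graph this lower bound is not needed for the heat kernel, and that the remaining condition is necessary as well as sufficient. The spectral dimension is $2D/(D+1)$ if and only if resistance balls have growth exponent $D$, if and only if the range of the walk has exponent $D/(D+1)$. For exit times we find the exact tail exponent of the volume at which the resistance bound becomes superfluous. For arbitrary random graphs with power-law growth, we find the optimal logarithmic corrections for the heat kernel and the mean exit time under the original hypotheses.\\
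{\it Key Words}: Random walk -- Unimodular random graph -- Effective resistance -- Heat kernel estimates -- Spectral dimension
\end{abstract}

\section{Introduction and Main results}
\subsection{Introduction}

Random walk on a critical random medium is typically much slower than random walk on $\bZ^d$. The basic measure of this effect is the spectral dimension
\[ d_s=-2\lim_{n\to\infty}\frac{\log p_{2n}(x,x)}{\log n}, \]
where $p_n$ is the heat kernel. Since the work of Alexander and Orbach \cite{AO} and Rammal and Toulouse \cite{RT}, it has been expected that when $d_s<2$ this exponent is determined by volume and resistance, and that the walk visits about $n^{d_s/2}$ sites in $n$ steps.

The standard rigorous form of this principle is the theorem of Kumagai and Misumi \cite[Theorem 1.5]{KM}, which extends \cite{BJKS} and builds on the deterministic theory in \cite{BCK}. It has three hypotheses, each required with high probability. The ball of radius $R$ has volume of order $R^D$; its points lie within resistance of order $R^\alpha$ of the centre; and the resistance from the centre to the whole complement of the ball is at least of order $R^\alpha$. The conclusions are $d_s=2D/(D+\alpha)$ and almost sure bounds, up to unspecified powers of a logarithm, on the heat kernel and on exit times. This scheme has been applied to high-dimensional critical percolation \cite{KN}, critical long-range percolation \cite{FH} and many other models. The third hypothesis is often the hard one, because it asks for control of all routes out of the ball at once.

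Later general theorems retain a hypothesis of this kind. Lee \cite{Lee} proved the scaling relations for reversible random networks, including the case $\alpha=0$, assuming a lower bound on the resistance across annuli that matches an upper bound on the resistance out of balls. Fan, Huang and Kumagai \cite{FHK} work in the resistance metric and give criteria for tightness and for fluctuations of the heat kernel. Their tightness theorem assumes both the volume bounds and the third hypothesis.

The main purpose of this paper is to remove the third hypothesis for reversible random graphs, and to prove a converse. These graphs include, after biasing by the degree, all unimodular random graphs of finite mean degree. We show that on \emph{every} reversible random graph the Green function up to time $n$ is comparable to a quantity read off from the volume of resistance balls (Theorem \ref{t:comp}). It follows that the heat kernel, the volume of resistance balls and the range of the walk determine one another's exponents (Theorem \ref{t:exp}). In the same way, the heat kernel estimate with polynomial tails is equivalent to the volume estimate with polynomial tails (Theorem \ref{t:tail}). Exit times behave differently. For them the third hypothesis can be dropped when the lower tail of the volume is $O(\lam^{-1})$, but not when it is only $O(\lam^{-q})$ with $q<1$. Finally, without reversibility and under the hypotheses of \cite{KM}, we identify the best logarithmic corrections (Theorem \ref{t:gen}).

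The upper bounds on the heat kernel use the usual argument \cite{BCK,Cro}. For the lower bounds we start from Foster's theorem \cite{Fos}, whose extensions to several steps of the walk are well known (see \cite{MP} and the references there). We also use the classical decomposition of the resistance into two potential kernels, which was exploited on reversible random graphs in \cite{BvE}. The new step is to localize Foster's identity to the set of exceptional vertices, and to play it against the positivity of the resolvent.

The next subsection contains the precise statements. Section 2 applies them to random trees and gives the examples showing that they are sharp. The proofs are in Section 3.

\subsection{Framework and Main results}

All graphs $\Gamma=(G,E)$ are infinite, connected and locally finite, with a root $0$. Let $\mu_x$ be the degree of $x$, regarded also as a measure on $G$. Let $X$ be the simple random walk, with laws $P^x$, and set
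\[ p_n(x,y)=\frac{P^x(X_n=y)}{\mu_y},\qquad g_n(x)=\sum_{k=0}^{n-1}p_k(x,x). \]
Write $W_n=\{X_0,\dots,X_n\}$ and $S_n=\mu(W_n)$, and let $\tau_A$ be the exit time from $A$. Put $\Ecal(f)=\sum_{\{x,y\}\in E}(f(x)-f(y))^2$ and
\[ \Reff(A,B)^{-1}=\inf\{\Ecal(f): f|_A=1,\ f|_B=0\}. \]
Then $\Reff(x,y)$ is a metric, it is at most the graph distance, and
\begin{equation}\label{e:sob}
|f(x)-f(y)|^2\le \Reff(x,y)\Ecal(f).
\end{equation}
Unless another metric is indicated, \emph{balls are taken in the resistance metric}:
\[ B(x,R)=\{y:\Reff(x,y)<R\},\qquad V(x,R)=\mu(B(x,R))\in[1,\infty]. \]
We also need the wired resistance $\Rw(x,y)\le\Reff(x,y)$, which is the best constant in \eqref{e:sob} for $f\in L^2(G,\mu)$. Let $\Vw(x,R)\ge V(x,R)$ be the volume of the corresponding ball. The two resistances coincide on recurrent graphs, and on reversible random graphs of subexponential growth (Lemma \ref{l:wired}). Define
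\[ \rho_n(x)=\inf_{R>0}\Big(R+\frac n{\Vw(x,R)}\Big). \]
We omit the base point when it is $0$, writing $B(R)$, $V(R)$, $g_n$, $\rho_n$, $p_n$, and we put $\tau_R=\tau_{B(R)}$. For every $R>0$, monotonicity of $\Vw$ gives
\begin{equation}\label{e:rho}
\min\Big\{R,\frac n{\Vw(R)}\Big\}\le\rho_n\le R+\frac n{\Vw(R)}.
\end{equation}

Now let $(\Gamma,0)$ be random, with law $\bP$. We write $P^x_\omega$ for the quenched law of the walk, and $P^*=\bP\times P^0_\omega$ for the annealed law, with expectation $E^*$. The random graph is \emph{reversible} if $(\Gamma,X_0,X_1)$ and $(\Gamma,X_1,X_0)$ have the same law under $P^*$, up to isomorphism. This is equivalent \cite{AL,BC} to the mass transport principle
\begin{equation}\label{e:mtp}
\bE\sum_y\mu_yF(\Gamma,0,y)=\bE\sum_y\mu_yF(\Gamma,y,0)
\end{equation}
for all isomorphism-invariant $F\ge0$. Consequently $(\Gamma,0,X_n)$ and $(\Gamma,X_n,0)$ have the same law for each $n$, and an almost sure property of $(\Gamma,0)$ holds almost surely for all roots. A unimodular law with finite mean degree is equivalent to a reversible one, so our almost sure statements apply to it too.

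Our first two theorems assume nothing about the growth of the graph.

\begin{theorem}\label{t:comp}
Let $(\Gamma,0)$ be reversible.\\
(a) For all $n\ge1$ and $\lam>0$, we have $g_n\le e\rho_n$ and $\bP(\rho_n>\lam g_n)\le16/\lam$.\\
(b) For each $\eps>0$, almost surely $(\log n)^{-1-\eps}\rho_n\le g_n\le e\rho_n$ for all large $n$.\\
(c) For all $n\ge1$, $E^*\Rw(0,X_n)=2\,\bE g_n$.
\end{theorem}

Neither the order $1/\lam$ in (a) nor the power $1$ of the logarithm in (b) can be improved; see Proposition \ref{p:hier}.

\begin{theorem}\label{t:exp}
Let $(\Gamma,0)$ be reversible. For $\bP$-almost every $\omega$ the following hold.\\
(I) For every $\theta\in(0,1)$, these statements are equivalent:
\begin{itemize}
\item[(a)] $d_s$ exists and equals $2\theta$;
\item[(b)] $\log V(R)/\log R\to\theta/(1-\theta)$;
\item[(c)] $\log|W_n|/\log n\to\theta$, $P^0_\omega$-a.s.;
\item[(d)] $\log S_n/\log n\to\theta$, $P^0_\omega$-a.s.
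\end{itemize}
(II) These statements are equivalent: (a) $p_{2n}\le n^{-1+o(1)}$; (b) $\log V(R)/\log R\to\infty$; (c) $\log|W_n|/\log n\to1$, $P^0_\omega$-a.s.
\end{theorem}

To state finer estimates, fix a continuous increasing function $v$ on $(0,\infty)$ with $v(1)=1$ and
\begin{equation}\label{e:doub}
C_1^{-1}(R/R')^{d_1}\le v(R)/v(R')\le C_1(R/R')^{d_2},\qquad 0<R'\le R,
\end{equation}
where $1\le d_1\le d_2$. Let $\Ical$ be the inverse of $R\mapsto Rv(R)$. We call a family $(Z_i)$ of positive random variables \emph{tight} if $\sup_i\bP(Z_i\notin[\lam^{-1},\lam])\to0$ as $\lam\to\infty$. We call it \emph{polynomially tight} if this supremum is $O(\lam^{-q})$ for some $q>0$.

\begin{ass}\label{ass}
(1) The family $(V(R)/v(R))_{R\ge1}$ is tight.\\
(2) This family is polynomially tight.\\
(3) $\bP(V(R)<v(R)/\lam)\le C/\lam$ for all $R,\lam\ge1$.\\
(4) For some $q>0$, $\bP(V(R)/v(R)\notin[\lam^{-1},\lam])\le C\exp(-c\lam^q)$ for all $R,\lam\ge1$.
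\end{ass}

For comparison, here is the hypothesis of \cite{KM}. It involves a metric $d$ on $G$, with balls $B_d(R)=\{y:d(0,y)<R\}$, and a second function $r$ satisfying \eqref{e:doub} with exponents in $(0,1]$. We say that \emph{(KM) holds with tail $p$} if $p(\lam)\to0$ and, for every $R\ge1$ and $\lam\ge\lam_0$, with probability at least $1-p(\lam)$,
\begin{equation}\label{e:km}
\begin{gathered}
\lam^{-1}v(R)\le\mu(B_d(R))\le\lam v(R),\qquad \Reff(0,B_d(R)^c)\ge\lam^{-1}r(R),\\
\Reff(0,y)\le\lam r(d(0,y))\quad\text{for all }y\in B_d(R).
\end{gathered}
\end{equation}

\begin{theorem}\label{t:tail}
Let $(\Gamma,0)$ be reversible.\\
(I) Under Assumption \ref{ass}(1), $(v(\Ical(n))p_{2n})_{n\ge1}$ is tight, and $((1+\Reff(0,X_n))/\Ical(n))_{n\ge1}$ is tight under $P^*$.\\
(II) Assumption \ref{ass}(2) holds if and only if $(v(\Ical(n))p_{2n})_{n\ge1}$ is polynomially tight. In that case there is $\beta<\infty$ such that almost surely, for each $x$ and all large $n$,
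\begin{equation}\label{e:hk}
(\log n)^{-\beta}\le v(\Ical(n))p_{2n}(x,x)\le(\log n)^\beta .
\end{equation}
(III) Under Assumption \ref{ass}(2) and (3) there is $\beta<\infty$ such that almost surely, for each $x$ and all large $R$,
\begin{equation}\label{e:exit}
(\log R)^{-\beta}\le \frac{E^x_\omega\tau_R}{Rv(R)}\le(\log R)^\beta.
\end{equation}
Moreover, $P^x_\omega$-a.s., $\tau_R/(Rv(R))$ eventually satisfies the same bounds, and $\max_{k\le n}\Reff(0,X_k)/\Ical(n)$ eventually lies between $(\log n)^{-\beta}$ and $(\log n)^\beta$. For every $q<1$, \eqref{e:exit} can fail if $C/\lam$ in (3) is replaced by $C/\lam^q$.\\
(IV) Under Assumption \ref{ass}(4), (KM) holds with $d=\Reff$, $r(R)=R$ and tail $\exp(-c\lam^{q/2})$. Hence, by \cite[Theorem 1.5(II)]{KM}, \eqref{e:hk} and \eqref{e:exit} hold with $\log\log$ in place of $\log$.
\end{theorem}

The last theorem does not use reversibility.

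\begin{theorem}\label{t:gen}
Let an arbitrary random graph satisfy (KM) with $v(R)=R^D$ and $r(R)=R^\alpha$, and put $\gamma=\alpha/(D+\alpha)$. Suppose either that $p(\lam)\le C\lam^{-q}$, in which case let $L(t)=\log t$, or that $p(\lam)\le\exp(-c\lam^q)$, in which case let $L(t)=\log\log t$. Let $\eps>0$ and $\Lambda=L^{1/q+\eps}$. Then almost surely, for each $x$ and all large $n$ and $R$,
\begin{align}
\Lambda(n)^{-(1+1/\gamma-\gamma)}&\le n^{1-\gamma}p_{2n}(x,x)\le\Lambda(n)^\gamma,\label{e:gen1}\\
\Lambda(R)^{-(1+1/\gamma)}&\le R^{-(D+\alpha)}E^x_\omega\tau_{B_d(R)}\le\Lambda(R).\label{e:gen2}
\end{align}
If $D>\alpha$, then for every $q>0$ and both kinds of tail, all four exponents are optimal (Proposition \ref{p:cat}).
\end{theorem}

\begin{rem}
1. On the event \eqref{e:km} we have $B(r(R)/\lam)\subset B_d(R)\subset B(2\lam r(R))$. So (KM) implies Assumption \ref{ass}(1) for the function $v\circ r^{-1}$, and it implies (2) if $p$ decays polynomially. Proposition \ref{p:comb} gives a tree that satisfies (2) but does not satisfy (KM) for any choice of $d$, $v$ and $r$.

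2. Let $d$ be any metric on a reversible random graph. Suppose $\mu(B_d(R))=R^{D+o(1)}$ and $\Reff(0,y)=d(0,y)^{\alpha+o(1)}$ as $d(0,y)\to\infty$, with $\alpha>0$. Then $V(R)=R^{D/\alpha+o(1)}$, so $d_s=2D/(D+\alpha)$ by Theorem \ref{t:exp}. Only resistances between pairs of points enter.

3. Theorem \ref{t:exp}(I)(c) needs no bound on degrees, in contrast to the corresponding statements in \cite{BJKS,KM}.

4. Reversibility cannot be dropped from Theorem \ref{t:exp}: a spherically symmetric tree with about $R^2$ vertices at level $R$ has $V(R)\asymp R^3$ but is transient. Nor can $V$ determine spectral dimensions above $2$, since $V(R)=\infty$ for large $R$ on every $\bZ^d$, $d\ge3$.

5. We do not find the best $\beta$ in Theorem \ref{t:tail}, nor the best corrections for the pathwise bounds on $\tau_R$ under (KM). The optimality in Theorem \ref{t:gen} refers to the class of all metrics $d$, as allowed in \cite{KM}.
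\end{rem}

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

\section{Application: Random trees}

On a tree, $\Reff$ is the graph distance, and $|B(R)|\le V(R)\le2|B(R+1)|$. Theorem \ref{t:exp} therefore takes the following form.

\begin{cor}
Consider an infinite unimodular random tree with finite mean degree. Almost surely, for every $D\in[1,\infty)$, the tree has volume growth exponent $D$ if and only if $d_s=2D/(D+1)$, if and only if $|W_n|=n^{D/(D+1)+o(1)}$ $P^0_\omega$-a.s.
\end{cor}

For example, the local limit of the minimal spanning tree of the complete graph has growth exponent $3$ \cite{AB}. This fact alone gives $d_s=3/2$, which is a theorem of Nachmias and Tang \cite{NT}.

The rest of this section contains three examples. The last two use the elementary Lemma \ref{l:det} below.

\begin{prop}\label{p:comb}
Let $q\in(0,1)$ and $D=\log5/\log3$. There is a reversible random tree of bounded degree that satisfies Assumption \ref{ass}(2) with $v(R)=R^D$, has $\bP(V(R)<R^D/\lam)\le C\lam^{-q}$, and has the following property. For some $\eps>0$, almost surely for all large $R$,
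\[ \Reff(0,B(R)^c)\le R^{1-\eps},\qquad E^0_\omega\tau_R\le R^{D+1-\eps}. \]
This tree does not satisfy (KM) for any $d$, $v$, $r$.
\end{prop}

\begin{proof}
Let $(T,o)$ be a local limit of the finite Vicsek trees, rooted uniformly. It is unimodular, has degrees at most $4$, and all its balls satisfy $|B_T(x,R)|\asymp R^D$. Put $\kappa=1+q(D-1)\in(1,D)$. Attach to each vertex of $T$ an independent path, its tooth, whose length is at least $\ell$ with probability $\ell^{-\kappa}$, $\ell=1,2,\dots$. Bias the law by the $\mu$-measure of the tooth at $o$, base included, and choose the root $0$ in that tooth proportionally to $\mu$. The mass transport principle for $T$ gives \eqref{e:mtp}. The other teeth are still i.i.d., and the distance $h$ from $0$ to $o$ satisfies $\bP(h\ge\ell)\le C\ell^{1-\kappa}$.

Teeth have finite mean length, so $\bE V(R)\le CR^D$. Always $V(R)\ge R$, and $V(R)\ge cR^D$ if $h\le R/2$. Thus, for $\lam>1/c$, the event $V(R)<R^D/\lam$ requires both $R^{D-1}>\lam$ and $h>R/2$. Its probability is at most $C\lam^{-q}$. This proves the volume bounds.

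Fix $a\in(\kappa/D,1)$. Let $N$ be the number of teeth of length at least $R$ based in $B_T(o,R^a)\setminus\{o\}$. By Chernoff's bound and the Borel--Cantelli lemma, $N\ge cR^{aD-\kappa}$ for all large integers $R$. Average the unit flows from $0$ to height $R$ in these teeth. Thomson's principle gives
\[ \Reff(0,B(R)^c)\le h+R^a+R/N\le R^{1-2\eps} \]
for some $\eps>0$ and all large $R$. Since $V(R)=R^{D+o(1)}$ almost surely and $E^0_\omega\tau_R\le\Reff(0,B(R)^c)V(R)$, the exit time bound follows.

Finally, \eqref{e:km} implies $r(R)/\lam\le\Reff(0,B(2\lam r(R))^c)$. For fixed $\lam$, the probability of this tends to $0$ as $R\to\infty$.
\end{proof}

For this tree $d_s=2D/(D+1)$ by Theorem \ref{t:exp}, although balls are left in time much less than $R^{D+1}$. So the relation between $d_s$ and exit times proved in \cite{KM,Lee} fails here, and the tree is not covered by \cite[Theorem 1.1]{Lee} either.

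\begin{prop}\label{p:hier}
There are a reversible random tree and integers $n_k$ such that $\bP(\rho_{n_k}\ge ck\,g_{n_k})\ge c/k$ for all $k$. Moreover, almost surely $\rho_n/g_n\ge c\log n/\log\log n$ for infinitely many $n$.
\end{prop}

\begin{proof}
Let $\ell_k=\lceil k!/2^k\rceil$. We build finite trees $T_k$, each with a marked vertex called its port. Let $T_1$ be an edge, with one endpoint as port. To form $T_{k+1}$, take a central copy of $T_k$ and $k$ outer copies. Join the central port to each outer port by a path of length $\ell_k$, and declare one outer port to be the port of $T_{k+1}$. The number of edges $M_k$ and the diameter $L_k$ satisfy $M_{k+1}=(k+1)M_k+k\ell_k$ and $L_{k+1}\le2L_k+2\ell_k$. Hence $M_k\asymp k!$ and $L_k\le C\ell_k/k$.

Root $T_K$ at the tail of a uniform oriented edge and let $K\to\infty$. The level $j$ at which this edge was created converges in law, because $\sum_kk\ell_k/(k+1)!<\infty$. Given $j$, the copies of $T_k$ containing the edge, for $k\ge j$, take independent uniform positions among the $k+1$ copies in $T_{k+1}$. A vertex gains edges only while it is a port, and almost surely it stops being one. So the local limit exists and is a reversible, locally finite tree. It is one-ended, hence recurrent, and so $\Vw=V$.

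Let $A_k$ be the event that $j\le k$ and the copy of $T_k$ containing the root edge is central. Then $\bP(A_k)\ge c/k$, and almost surely infinitely many $A_k$ occur. Put $n=n_k=M_k\ell_k$. On $A_k$ we have $V(\ell_k)\le2M_k+2k\ell_k\le CM_k$, so $\rho_n\ge c\ell_k$ by \eqref{e:rho}.

By \eqref{e:var} below, the resolvent $u_n(0,0)$ is the resistance from $0$ to an extra vertex that is joined to every $y$ by a conductance $\mu_y/n$. Send a unit flow to the central port and split it equally among the $k$ outer copies. Within each copy, let it leave for the extra vertex proportionally to $\mu$. This gives
\[ g_n\le eu_n(0,0)\le e\Big(L_k+\frac{\ell_k+L_k+n/M_k}{k}\Big)\le\frac{C\ell_k}k . \]
Since $\log n_k\asymp k\log k$, both claims follow.
\end{proof}

\begin{prop}\label{p:cat}
Let $D>\alpha$ and $q>0$, and fix one of the two tails in Theorem \ref{t:gen}. There is a random tree with a metric $d$ that satisfies the hypotheses of that theorem and has the following property. If $\Lambda=L^{1/q-\eps}$ with $0<\eps<1/q$, then almost surely each of the four inequalities in \eqref{e:gen1} and \eqref{e:gen2} fails at $x=0$ for arbitrarily large $n$ or $R$.
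\end{prop}

\begin{proof}
We assign labels $\varphi(y)>0$ to the vertices $y\ne0$, put $\varphi(0)=0$, and set $d(x,y)=\varphi(x)^{1/\alpha}+\varphi(y)^{1/\alpha}$ for $x\ne y$. Replacing $R$ by $R^\alpha$ and $D$ by $D/\alpha$, we may assume $\alpha=1<D$. Then $\gamma=1/(D+1)$.

Start with the path $0,1,2,\dots$. Attach $\lceil i^{D-1}\rceil$ leaves to each $i\ge1$, and give $i$ and its leaves the label $i$. Let $\lam_k=k^{1/q}$ for the polynomial tail and $\lam_k=(\log k)^{1/q}$ for the exponential tail. Let $s_k=(k!)^b$, with an integer $b>3/q$. For each $k\ge k_0$, where $k_0$ is large, independently with probability $1/k$ make the following change, in which $s=s_k$ and $\lam=\lam_k$:
\begin{itemize}
\item delete the leaves of all $i$ with $s\lam^{-1/D}<i<s$;
\item attach $\lceil\lam^{D+1}s^D\rceil$ new leaves to $s$;
\item give the vertex $s$ and the new leaves the label $\lam s$.
\end{itemize}

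The windows $[s_k/\lam_k,\lam_k^2s_k]$ are disjoint, and always $\Reff(0,y)\le2\varphi(y)$. For $R$ outside the changed windows, $\mu(B_d(R))\asymp R^D$ and $\Reff(0,B_d(R)^c)\ge R$. For $R$ in a changed window,
\[ cR^D/\lam_k\le\mu(B_d(R))\le C\lam_kR^D,\qquad \Reff(0,B_d(R)^c)\ge R/\lam_k. \]
Here we use that the added volume is counted only when $R>\lam_ks_k$. The $k$th window is changed with probability $1/k$, which equals $\lam_k^{-q}$ or $\exp(-\lam_k^q)$. So (KM) holds with the required tail.

Almost surely infinitely many windows are changed. Fix one of them, and note that $\lam=L(s)^{1/q-o(1)}$. Let $A$ be the component of $0$ after removal of $s$. Then $\Reff(0,A^c)=s$, $\mu(A)\asymp s^D/\lam$ and $\mu_s\asymp\lam^{D+1}s^D$. Put $n_0=s\mu(A)\asymp s^{D+1}/\lam$.

For $R=\lam s$, the walk leaves $B_d(R)$ on hitting $s$. Hence $E^0_\omega\tau_{B_d(R)}\le n_0\le C\lam^{-(1+1/\gamma)}R^{D+1}$. For $R=2\lam s$, the expected number of visits to $s$ before the exit is $(\lceil R\rceil-s)\mu_s\ge c\lam R^{D+1}$. So both bounds in \eqref{e:gen2} fail.

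Lemma \ref{l:det}(b) gives $g_{n_0}\ge s/4\ge c(\lam n_0)^\gamma$. By Lemma \ref{l:det}(c), this is incompatible with the upper bound in \eqref{e:gen1}.

For the lower bound, let $p^A$ be the heat kernel killed outside $A$. If $f$ is supported in $A$, then \eqref{e:sob} gives $\|f\|_2^2\le n_0\Ecal(f)$. As the graph is bipartite, the killed walk has spectral radius at most $1-1/n_0$. Also $p^A_{2n_0}(0,0)\le\Reff(0,A^c)/n_0=1/\mu(A)$. Decomposing at the hitting time of $s$, and using $p_j(s,0)=p_j(0,s)\le1/\mu_s$, we get
\[ p_{2n}(0,0)\le e^{-2(n/n_0-1)}/\mu(A)+1/\mu_s,\qquad n\ge n_0 . \]
For $n=\lceil(D+2)n_0\log\lam\rceil$ this is at most $C/\mu_s$. Thus $n^{1-\gamma}p_{2n}\le C\lam^{-(1+1/\gamma-\gamma)}\log\lam$.
\end{proof}

\section{Proof of the main results}

We first collect estimates on a fixed graph. Reversibility enters in Section \ref{s:rev}, and Section \ref{s:fin} completes the proofs.

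\subsection{Estimates for general graphs}

For $t>0$ let
\[ u_t(x,y)=\sum_{k\ge0}\Big(\frac t{t+1}\Big)^{k+1}p_k(x,y),\qquad \Ecal_t(f)=\Ecal(f)+t^{-1}\|f\|_2^2, \]
where the norm is that of $L^2(G,\mu)$. If $P$ is the transition operator, then $(1+t^{-1}-P)u_t(x,\cdot)=1_{\{x\}}/\mu_x$. So $u_t$ is the reproducing kernel of $\Ecal_t$, and
\begin{equation}\label{e:var}
u_t(x,x)^{-1}=\min\{\Ecal_t(f):f\in L^2,\ f(x)=1\},
\end{equation}
with minimizer $u_t(x,\cdot)/u_t(x,x)$. Also $0\le u_t(x,y)\le u_t(x,x)$ and $\sum_yu_t(x,y)\mu_y=t$. The estimates in the first lemma are standard in nature.

\begin{lemma}\label{l:det}
Let $m,n\ge1$, and let $A$ be a finite set containing $0$.\\
(a) $g_n/e\le u_n(0,0)\le2g_n$ and $g_{2n}\le2g_n$.\\
(b) $\frac14\min\{\Reff(0,A^c),n/\mu(A)\}\le g_n\le e\rho_n$.\\
(c) $(g_{2m}-g_{2n})/(2m)\le p_{2n}\le g_{2n}/n$ and $g_{2n}\le2\sum_{j<n}p_{2j}$.\\
(d) $P^0(\tau_A\le n)\le g_n/\Reff(0,A^c)$, and $E^x\tau_A\le\Reff(x,A^c)\mu(A)$ for $x\in A$.\\
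(e) $P^0(S_n>2em/g_m)\le4eg_n/g_m$.
\end{lemma}

\begin{proof}
(a) By the strong Markov property, the sum of $p_k$ over any $n$ consecutive times is at most $g_n$. Now use $1/e\le(n/(n+1))^n\le1/2$.

(b) Testing \eqref{e:var} with the equilibrium potential of $(0,A^c)$ gives $u_n(0,0)^{-1}\le\Reff(0,A^c)^{-1}+\mu(A)/n$. With (a), this is the lower bound. For the upper bound let $f$ be the minimizer in \eqref{e:var}. If $\Rw(0,y)<R$ then $1\le|f(y)|+(R\Ecal(f))^{1/2}$, and the infimum of $|f(y)|^2$ over such $y$ is at most $\|f\|_2^2/\Vw(R)$. By the Cauchy--Schwarz inequality, $1\le(R+n/\Vw(R))\Ecal_n(f)$. Hence $u_n(0,0)\le\rho_n$.

(c) The spectral theorem gives $p_k\le p_{2j}$ for all $k\ge2j$. Each claim follows.

(d) Decompose at the last visit to $0$ before $\tau_A$. The probability of leaving $A$ before returning to $0$ is $(\mu_0\Reff(0,A^c))^{-1}$, which gives the first bound. The second holds because the Green kernel of $A$ satisfies $g_A(x,y)\le g_A(x,x)=\Reff(x,A^c)$.

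(e) Let $f=u_m(0,\cdot)/u_m(0,0)$ and $A=\{f\ge1/2\}$. Then $\mu(A)\le2m/u_m(0,0)$. The test function $(2f-1)_+$ shows that $\Reff(0,A^c)\ge u_m(0,0)/4$. Since $S_n\le\mu(A)$ unless $\tau_A\le n$, the claim follows from (a) and (d).
\end{proof}

\begin{lemma}\label{l:pot}
Let $a_s(y,x)=u_s(x,x)-u_s(x,y)\ge0$. As $s\uparrow\infty$,
\[ a_s(y,x)+a_s(x,y)\uparrow\Rw(x,y). \]
For every $n\ge0$ we have $E^xa_s(X_n,x)\le g_n(x)$, and the left side converges to $g_n(x)$ as $s\to\infty$.
\end{lemma}

\begin{proof}
By the reproducing property, $a_s(y,x)+a_s(x,y)$ is the supremum of $|f(x)-f(y)|^2/\Ecal_s(f)$ over $f\in L^2$. This gives the first claim. Let $u=u_s(x,\cdot)$. Then $u-Pu=1_{\{x\}}/\mu_x-u/s$, so
\[ E^xa_s(X_n,x)=\sum_{k<n}P^k(u-Pu)(x)=g_n(x)-s^{-1}\sum_{k<n}P^ku(x). \]
The subtracted term lies in $[0,nu_s(x,x)/s]$. It tends to $0$, because $p_k(x,x)\to0$ on an infinite graph.
\end{proof}

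The next lemma is used only for Theorem \ref{t:tail}(III) and (IV). Part (a) is the covering argument of \cite{BCK,Cro}. Let $N(R)$ be the largest size of a subset of $B(2R)$ whose points are at mutual resistance at least $R/4$.

\begin{lemma}\label{l:cov}
Suppose that all balls are finite.\\
(a) For $R\ge1$, $\Reff(0,B(R)^c)\ge R/(4N(R))$.\\
(b) Let $J\ge2$ be an integer, and suppose $V(z,s)\le2^{J-1}V(z,s/J)$. Then there is $A\subset B(z,s)$ such that $V(y,s/J)\le V(z,s)$ for all $y\in A$, and
\[ \sum_{y\in A}\frac{\mu_y}{V(y,s/J)}\ge\frac12 . \]
\end{lemma}

\begin{proof}
(a) Let $\partial$ be the outer vertex boundary of $B(R)$. Its points satisfy $R\le\Reff(0,z)<R+1\le2R$. So $\partial$ is covered by at most $N(R)$ balls $B(z_i,R/4)$ with $z_i\in\partial$. Choose $f_i$ with $f_i(0)=1$, $f_i(z_i)=0$ and $\Ecal(f_i)\le1/R$. By \eqref{e:sob}, $f_i\le1/2$ on $B(z_i,R/4)$. Hence $(2\min_if_i-1)_+$ equals $1$ at $0$, vanishes on $\partial$, and has energy at most $4N(R)/R$. Setting it to zero outside $B(R)$ does not increase the energy.

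(b) There is $i\in\{1,\dots,J-1\}$ with $V(z,(i+1)s/J)\le2V(z,is/J)$. Take $A=B(z,is/J)$. For $y\in A$ we have $V(y,s/J)\le V(z,(i+1)s/J)\le\min\{V(z,s),2\mu(A)\}$.
\end{proof}

\subsection{Estimates for reversible random graphs}\label{s:rev}

In this subsection $(\Gamma,0)$ is reversible.

\begin{proof}[Proof of Theorem \ref{t:comp}]
(c) By reversibility, $a_s(X_n,0)$ and $a_s(0,X_n)$ have the same mean. Let $s\to\infty$ in Lemma \ref{l:pot}. Use monotone convergence for their sum, and bounded convergence for $E^0_\omega a_s(X_n,0)\le g_n\le n$.

(a) The bound $g_n\le e\rho_n$ is Lemma \ref{l:det}(b). Let $\zeta$ be independent of everything else, with $P(\zeta>k)=(n/(n+1))^{k+1}$ for $k\ge0$. Put $Z=X_\zeta$ and $h(x)=u_n(x,x)$. Then $(\Gamma,0,Z)$ and $(\Gamma,Z,0)$ have the same law. Moreover,
\begin{equation}\label{e:Z}
P^x_\omega(Z=y)=\frac{u_n(x,y)\mu_y}{n}\le\frac{h(x)\mu_y}n,\qquad E^x_\omega a_s(Z,x)\le h(x),
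\end{equation}
where the last inequality is Lemma \ref{l:pot} averaged over $\zeta$. Define the set of exceptional vertices
\[ \mathcal B=\{x:\rho_n(x)>\lam h(x)\},\qquad b=\bP(0\in\mathcal B), \]
and let $F=\{0\in\mathcal B,\ Z\in\mathcal B\}$. We bound $P^*(F)$ from both sides.

\emph{Lower bound.} Consider the operator $Q\phi(\Gamma,0)=E^0_\omega\phi(\Gamma,X_1)$ on square-integrable functions of the rooted graph. By reversibility it is a self-adjoint contraction, and $Q1=1$. The operator corresponding to the step from $0$ to $Z$ is $K=(1+n(1-Q))^{-1}$. It is positive definite, and $K1=1$. Splitting $1_{\mathcal B}$ into the constant $b$ and a function of mean zero gives
\begin{equation}\label{e:low}
P^*(F)=\langle1_{\mathcal B},K1_{\mathcal B}\rangle\ge b^2 .
\end{equation}

\emph{Pairs at large resistance.} We have
\[ 1_F\,\frac{a_s(Z,0)+a_s(0,Z)}{h(0)\vee h(Z)}\le1_{\{0\in\mathcal B\}}\frac{a_s(Z,0)}{h(0)}+1_{\{Z\in\mathcal B\}}\frac{a_s(0,Z)}{h(Z)}. \]
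By \eqref{e:Z} and symmetry, each term on the right has mean at most $b$. Letting $s\to\infty$, we obtain
\begin{equation}\label{e:fos}
E^*\Big[1_F\,\frac{\Rw(0,Z)}{h(0)\vee h(Z)}\Big]\le2b .
\end{equation}
So the part of $F$ on which $\Rw(0,Z)\ge\frac\lam2(h(0)\vee h(Z))$ has probability at most $4b/\lam$.

\emph{Pairs at small resistance.} Let $x\in\mathcal B$ and $R=\lam h(x)/2$. Then $R+n/\Vw(x,R)\ge\rho_n(x)>2R$, so $\Vw(x,R)<n/R$. By \eqref{e:Z},
\[ P^x_\omega\big(\Rw(x,Z)<\lam h(x)/2\big)\le\frac{h(x)\Vw(x,R)}n\le\frac2\lam . \]
Apply this at $0$ and, by symmetry, at $Z$. The remaining part of $F$ then has probability at most $4b/\lam$.

Together with \eqref{e:low}, these bounds give $b^2\le8b/\lam$, that is, $b\le8/\lam$. Since $h(0)\le2g_n$, part (a) follows.

(b) Apply (a) with $n=2^k$ and $\lam=k^{1+\eps/2}$, and use the Borel--Cantelli lemma. Both $g_n$ and $\rho_n$ are nondecreasing and $\rho_{2n}\le2\rho_n$, so the bound extends to all large $n$.
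\end{proof}

The same argument, with $n$ in place of $\zeta$ and $\mathcal B=G$, gives the following form of \eqref{e:fos}:
\begin{equation}\label{e:fos2}
E^*\Big[\frac{\Rw(0,X_n)}{g_n(0)\vee g_n(X_n)}\Big]\le2 .
\end{equation}

The next lemma is a version of the known Liouville property under subexponential growth \cite{BC}. We include a proof because we have no moment assumption.

\begin{lemma}\label{l:wired}
Almost surely, $\Rw\equiv\Reff$ if $\Gamma$ is recurrent or if $\liminf_{R\to\infty}R^{-1}\log V(R)=0$.
\end{lemma}

\begin{proof}
Let $(h_i)$ be an $\Ecal$-orthonormal basis of the harmonic functions of finite energy, modulo constants. Royden's decomposition \cite[Chapter 9]{LP} gives
\[ H(x,y):=\Reff(x,y)-\Rw(x,y)=\sum_i(h_i(x)-h_i(y))^2 . \]
On a recurrent graph the basis is empty. The growth condition does not depend on the root, so conditioning on it preserves reversibility. We may thus assume that it holds almost surely.

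Let $d_\Gamma\ge\Reff$ be the graph distance. The Carne--Varopoulos bound \cite[Chapter 13]{LP} states that $P^0_\omega(X_n=y)\le2(\mu_y/\mu_0)^{1/2}\exp(-d_\Gamma(0,y)^2/(2n))$. Hence
\[ P^0_\omega(d_\Gamma(0,X_n)\ge\eps n)\le2V(n+1)e^{-\eps^2n/2}, \]
which tends to $0$ along a subsequence. By the subadditive ergodic theorem, $d_\Gamma(0,X_n)/n$ converges $P^*$-a.s., so its limit is $0$. Each $h_i(X_n)$ is a martingale, and therefore, by stationarity and bounded convergence,
\[ nE^*H(0,X_1)=E^*H(0,X_n)\le E^*d_\Gamma(0,X_n)=o(n). \]
So $H$ vanishes on every edge, and the basis is empty.
\end{proof}

\begin{lemma}\label{l:range}
For $n\ge1$ and $\kappa\ge1$, $P^*\big(|W_n|<n/(2\kappa^5\mu_0g_n)\big)\le6/\kappa$.
\end{lemma}

\begin{proof}
Extend $X$ to negative times by a second walk from $0$, independent of the first given $\Gamma$. By reversibility, the two-sided walk is stationary up to isomorphism. Put
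\[ U_k=\mu_{X_k}g_n(X_k),\qquad N_k=\#\{j:|j-k|<n,\ X_j=X_k\}. \]
Since $E^0_\omega N_0\le2U_0$, we have $P^*(N_k>\kappa^3U_k)\le2\kappa^{-3}$. So, except with probability $4/\kappa$, at most $n/(2\kappa^2)$ of the times $k\in[0,n)$ have $N_k>\kappa^3U_k$.

Call $k$ \emph{low} if $\#\{j:|j-k|<n,\ U_j\le U_k\}\le2n/\kappa^2$. Among $n$ consecutive times at most $2n/\kappa^2$ are low, as one sees by considering a low time with the largest $U_k$. Hence $P^*(0\text{ is low})\le2/\kappa^2$. Let $M=\#\{0\le j<n:U_j\le U_0\}$. The backward walk gives a conditionally independent copy of $M$, and $0$ is low if both copies are at most $n/\kappa^2$. Therefore $\bE[P^0_\omega(M\le n/\kappa^2)^2]\le2/\kappa^2$, and so $P^*(M\le n/\kappa^2)\le2/\kappa$.

Outside these two exceptional events, at least $n/(2\kappa^2)$ times $k\in[0,n)$ satisfy $N_k\le\kappa^3U_0$. At these times the walk occupies at least $n/(2\kappa^5U_0)$ distinct vertices.
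\end{proof}

\subsection{Proof of Theorems \ref{t:exp}, \ref{t:tail} and \ref{t:gen}}\label{s:fin}

\begin{proof}[Proof of Theorem \ref{t:exp}]
Lemma \ref{l:range} with $n=2^k$ and $\kappa=k^2$, the Borel--Cantelli lemma and monotonicity show that $P^*$-a.s.
\begin{equation}\label{e:wlow}
|W_n|\ge\frac{n}{g_n(\log n)^{11}}\qquad\text{for all large }n.
\end{equation}
Fix $\omega$ for which \eqref{e:wlow} holds $P^0_\omega$-a.s., and for which Theorem \ref{t:comp}(b) and Lemma \ref{l:wired} hold. Let $\theta\in(0,1]$, where $\theta=1$ corresponds to part (II). We show that each statement is equivalent to
\begin{equation}\label{e:G}
g_n=n^{1-\theta+o(1)}.
\end{equation}

\emph{Heat kernel.} By Lemma \ref{l:det}(c), (a) implies \eqref{e:G}, and \eqref{e:G} implies $p_{2n}\le n^{-\theta+o(1)}$. If $\theta<1$ and \eqref{e:G} holds, take $m=\lceil n^{1+\eps}\rceil$. Then $g_{2m}\ge2g_{2n}$ for large $n$, so $p_{2n}\ge g_{2m}/(4m)\ge n^{-\theta(1+\eps)-o(1)}$. Let $\eps\downarrow0$.

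\emph{Volume.} By Theorem \ref{t:comp}(b), \eqref{e:G} is equivalent to $\rho_n=n^{1-\theta+o(1)}$. By \eqref{e:rho}, applied with $n$ a power of $R$, this is equivalent to (b) with $\Vw$ in place of $V$. If $\theta<1$, then \eqref{e:G} implies recurrence and (b) implies subexponential growth. So under either statement $\Vw=V$, by Lemma \ref{l:wired}. If $\theta=1$, then (b) implies its wired version because $\Vw\ge V$, while if (b) fails then $\Vw=V$ by Lemma \ref{l:wired}.

\emph{Range.} Assume \eqref{e:G}. Then $S_n\ge|W_n|\ge n^{\theta-o(1)}$ by \eqref{e:wlow}. If $\theta=1$, the bound $|W_n|\le n+1$ gives (c). If $\theta<1$, apply Lemma \ref{l:det}(e) with $n=2^k$ and $m=\lceil n^{1+\eps}\rceil$. The probabilities are summable, so $S_n\le n^{\theta(1+\eps)+o(1)}$ a.s. This proves (c) and (d).

Conversely, assume (c) or (d). In both cases, a.s. $|W_n|\le n^{\theta+o(1)}$ and $S_n\ge n^{\theta-o(1)}$. The first bound and \eqref{e:wlow} give $g_n\ge n^{1-\theta-o(1)}$. Suppose that $g_m/m^\eta$ is unbounded for some $\eta>1-\theta$. Then there are infinitely many $m$ with $g_m\ge m^\eta$ and $g_n/n^\eta\le g_m/m^\eta$ for all $n\le m$. For such $m$ and $n=\lfloor m/\log m\rfloor$, Lemma \ref{l:det}(e) gives
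\[ P^0_\omega(S_n>2em^{1-\eta})\le4e(\log m)^{-\eta}\to0 . \]
Since $1-\eta<\theta$, this contradicts $S_n\ge n^{\theta-o(1)}$. So \eqref{e:G} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tail}]
Put $\sigma=1/(d_2+1)$. We use that $v(\Ical(n))=n/\Ical(n)$, and that $\Ical(m)/\Ical(n)\ge c(m/n)^\sigma$ for $m\ge n$. Assumption \ref{ass}(1) implies $R^{-1}\log V(R)\to0$ in probability, hence almost surely along a subsequence. Under it, therefore, $\Rw=\Reff$.

\emph{Part (I) and the forward implication in (II).} Take $R=\Ical(n)$ in \eqref{e:rho}:
\[ \min\{1,v(R)/V(R)\}\le\rho_n/\Ical(n)\le1+v(R)/V(R). \]
So $\rho_n/\Ical(n)$ is tight under (1) and polynomially tight under (2). By Theorem \ref{t:comp}(a), the same is true of $g_n/\Ical(n)$.

Lemma \ref{l:det}(a) and (c) give $v(\Ical(n))p_{2n}\le2g_n/\Ical(n)$. For the lower bound let $m=\lceil C\lam^{2/\sigma}\rceil n$, with $C$ so large that $\Ical(2m)\ge2\lam^2\Ical(2n)$. On the event that $g_{2n}\le\lam\Ical(2n)$ and $g_{2m}\ge\Ical(2m)/\lam$, Lemma \ref{l:det}(c) gives
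\[ p_{2n}\ge\frac{\lam\Ical(2n)}{2m}\ge\frac{c\lam^{1-2/\sigma}}{v(\Ical(n))}. \]
This proves tightness, respectively polynomial tightness, of $v(\Ical(n))p_{2n}$. In the polynomial case, the Borel--Cantelli lemma along $n=2^k$ and monotonicity of $p_{2n}$ give \eqref{e:hk} at the root. It then holds at every vertex.

For the displacement, \eqref{e:fos2} and stationarity give
\[ P^*(\Reff(0,X_n)>\lam^2\Ical(n))\le2/\lam+2\bP(g_n>\lam\Ical(n)). \]
The Cauchy--Schwarz inequality gives $P^0_\omega(\Reff(0,X_n)<\eps\Ical(n))^2\le p_{2n}V(\eps\Ical(n))$. When $\eps\Ical(n)\ge1$, the right side is at most $C\eps^{d_1}$ times a product of two tight variables. When $\eps\Ical(n)<1$, we have $1+\Reff(0,X_n)>\eps\Ical(n)$ trivially. This proves (I).

\emph{The converse in (II).} Suppose that $\xi_n=v(\Ical(n))p_{2n}$ is polynomially tight. By Lemma \ref{l:det} and monotonicity of $p_{2n}$,
\[ \tfrac12\Ical(n)\xi_n\le g_n\le2+2\sum_{i:\,2^i<n}\Ical(2^i)\xi_{2^i}. \]
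For some $\eps\in(0,1)$ the moments $\bE\xi_n^\eps$ are bounded. Since $\sum_{2^i<n}(\Ical(2^i)/\Ical(n))^\eps\le C$, the moments $\bE(g_n/\Ical(n))^\eps$ are bounded too. Hence $g_n/\Ical(n)$ is polynomially tight. In particular $\Gamma$ is recurrent, so $\Vw=V$. By Theorem \ref{t:comp}(a), $\rho_n/\Ical(n)$ is polynomially tight.

Now use \eqref{e:rho}. If $V(R)>\lam v(R)$, then $n=\lfloor\lam Rv(R)\rfloor$ satisfies $\rho_n\le2R\le C\lam^{-\sigma}\Ical(n)$. The event $V(R)<v(R)/\lam$ is possible only if $v(R)>\lam$, and on it $n=\lceil Rv(R)/\lam\rceil$ satisfies $\rho_n\ge R\ge c\lam^\sigma\Ical(n)$. So Assumption \ref{ass}(2) holds.

\emph{Part (III).} Let $w(y)\ge0$ be a function of the rooted graph $(\Gamma,y)$. For $y\in B(3R)$ we have $V(y,3R)\le V(6R)$. Hence \eqref{e:mtp} gives
\begin{equation}\label{e:w}
\bE\Big[\frac1{V(6R)}\sum_{y\in B(3R)}\mu_yw(y)\Big]\le\bE\sum_{y\in B(3R)}\frac{\mu_yw(y)}{V(y,3R)}=\bE w(0).
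\end{equation}
By polynomial tightness and the Borel--Cantelli lemma, almost surely $V(R)\le v(R)(\log R)^C$ and $g_n\le\Ical(n)(\log n)^C$ for all large $R$ and $n$.

Let $R=2^k$, $J=\lceil(d_2+2)k\rceil+1$ and $\delta=R/(8J)$, and put $w(y)=1/V(y,\delta)$. For large $k$ we have $V(3R)\le2^{J-1}$. So Lemma \ref{l:cov}(b) applies, with $s=R/8$, at every $z\in B(2R)$. The balls $B(z,R/8)$ around the points of an $R/4$-separated set are disjoint, and hence
\[ N(R)\le2\sum_{y\in B(3R)}\mu_yw(y). \]
Since $V\ge1$, Assumption \ref{ass}(3) gives
\[ \bE w(0)\le\frac{1+C\log v(\delta)}{v(\delta)}\le\frac{(\log R)^C}{v(R)}. \]
By \eqref{e:w} and the Borel--Cantelli lemma, $N(R)\le2k^2V(6R)\bE w(0)\le(\log R)^C$ for all large $k$. Lemma \ref{l:cov}(a) and monotonicity now show that almost surely
\[ \Reff(0,B(R)^c)\ge R(\log R)^{-C}\qquad\text{for all large }R . \]

If $\beta$ is large, Lemma \ref{l:det}(d) therefore gives, for all large $R$,
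\[ P^0_\omega\big(\tau_R\le Rv(R)(\log R)^{-\beta}\big)\le(\log R)^{-2},\qquad E^0_\omega\tau_R\le(R+1)V(R). \]
These bounds imply \eqref{e:exit} at $x=0$, after increasing $\beta$. With Markov's inequality and the Borel--Cantelli lemma along $R=2^k$, they also give the pathwise bounds on $\tau_R$. The bounds on the maximal displacement follow, because $\max_{k\le n}\Reff(0,X_k)\ge R$ exactly when $\tau_R\le n$. All of this holds with any $x$ as the root, and $B(x,R/2)\subset B(R)\subset B(x,2R)$ for large $R$. This proves the claims for every $x$. The last assertion of (III) is Proposition \ref{p:comb}.

\emph{Part (IV).} Only the lower bound on $\Reff(0,B(R)^c)$ needs proof. Fix an integer $J\ge2$ with $2^{J-1}\ge2J^{d_2}$. For $j\ge0$ put $s_j=J^{-j}R/8$ and $m_j=2^{-(J-1)j}v(s_0)/\lam$, and set
\[ w(y)=\sum_{j\ge0}\frac{1_{\{V(y,s_{j+1})\le m_j\}}}{V(y,s_{j+1})}. \]
By \eqref{e:doub}, $v(s_{j+1})/m_j\ge c\lam2^j$ and $v(s_{j+1})\ge cJ^{-d_2j}v(R)$. The lower tail bound in Assumption \ref{ass}(4) also holds for radii below $1$, since there $v\le1\le V$. Therefore
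\[ \bE w(0)\le\frac C{v(R)}\sum_{j\ge0}J^{d_2j}e^{-c(\lam2^j)^q}\le\frac{Ce^{-c\lam^q}}{v(R)}. \]

Suppose that some $z\in B(2R)$ has $V(z,s_0)\le m_0$. Let $j$ be the least index with $V(z,s_j)\le2^{J-1}V(z,s_{j+1})$; it exists because $V\ge1$. Then $V(z,s_j)\le m_j$, and Lemma \ref{l:cov}(b) gives $\sum_{y\in B(3R)}\mu_yw(y)\ge1/2$. By \eqref{e:w} and Markov's inequality, except with probability $Ce^{-c\lam^q}$ we have $V(6R)\le\lam v(6R)$ and there is no such $z$. In that case $N(R)\le V(3R)/m_0\le C\lam^2$. Lemma \ref{l:cov}(a) gives $\Reff(0,B(R)^c)\ge cR/\lam^2$, which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
The last event in \eqref{e:km} decreases as $R$ increases. So almost surely there is $K(\omega)<\infty$ with $\Reff(0,y)\le Kd(0,y)^\alpha$ for \emph{all} $y$. Since $\sum_kp(\Lambda(2^k))<\infty$, the Borel--Cantelli lemma and monotonicity give, for all large $R$,
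\[ cR^D/\Lambda(R)\le\mu(B_d(R))\le C\Lambda(R)R^D,\qquad\Reff(0,B_d(R)^c)\ge cR^\alpha/\Lambda(R). \]
From now on constants may depend on $\omega$ and $x$; they are absorbed at the end by running the argument with $\eps/2$. The times and radii below are bounded by fixed powers of each other. So $\Lambda$ varies among them only by bounded factors, and we omit its argument.

By Lemma \ref{l:det}(b) and \eqref{e:rho}, $g_n\le C(R^\alpha+n\Lambda/R^D)$ for all large $R$. Take $R=(\Lambda n)^{1/(D+\alpha)}$. For a lower bound, use Lemma \ref{l:det}(b) with $A=B_d(n^{1/(D+\alpha)})$. This gives
\[ cn^\gamma/\Lambda\le g_n\le C(\Lambda n)^\gamma . \]
By Lemma \ref{l:det}(c), $p_{2n}\le C\Lambda^\gamma n^{\gamma-1}$. If $m=\lceil C'\Lambda^{1+1/\gamma}\rceil n$ with $C'$ large, then $g_{2m}\ge2g_{2n}$, and so
\[ p_{2n}\ge g_{2m}/(4m)\ge c\Lambda^{-(1+1/\gamma-\gamma)}n^{\gamma-1}. \]
Let $k$ be the graph distance from $0$ to $x$. Then $p_{2n+2k}(x,x)\ge cp_{2n}(0,0)$, and the same holds with $0$ and $x$ exchanged. This proves \eqref{e:gen1}.

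The set $B_d(R)$ is finite, so some edge leaves it. Hence $\Reff(x,B_d(R)^c)\le2KR^\alpha+1$ for $x\in B_d(R)$, and Lemma \ref{l:det}(d) gives the upper bound in \eqref{e:gen2}. The same lemma gives
\[ P^0_\omega(\tau_{B_d(R)}\le n)\le C(\Lambda n)^\gamma\Lambda R^{-\alpha}\le\tfrac12\qquad\text{for } n=\lfloor c\Lambda^{-(1+1/\gamma)}R^{D+\alpha}\rfloor, \]
if $c$ is small. This is the lower bound for $x=0$. For general $x$, the walk follows a fixed path from $x$ to $0$ with positive probability, and this path lies in $B_d(R)$ for large $R$. Optimality was proved in Proposition \ref{p:cat}.
\end{proof}

\end{document}
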